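# Strong-separation logic is PSPACE-complete: a proof by one exchange lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagel and Zuleger proved that satisfiability is PSPACE-complete for strong-separation logic with list segments, the magic wand and unrestricted negation. Their proof constructs an abstract domain and recomputes the semantics in it. We give a short, self-contained proof with no abstract domain. Up to renaming, heaps can be added, and one induction shows that similar indecomposable summands can be exchanged in any context. This bounds the heaps over which the wand has to quantify. The definition of truth is then itself a polynomial-space algorithm.

## 1. The theorem

We use the logic of [1]. Its formulas are

$$\varphi ::= \mathsf{emp}\mid x=y\mid x\ne y\mid x\mapsto y\mid \mathsf{ls}(x,y)\mid \neg\varphi\mid \varphi\wedge\varphi\mid \varphi\vee\varphi\mid \varphi*\varphi\mid \varphi\mathbin{-\!\circledast}\varphi .$$

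The magic wand is the abbreviation $\neg(\varphi\mathbin{-\!\circledast}\neg\psi)$, and $\mathsf{true}$ is $\mathsf{emp}\vee\neg\mathsf{emp}$. The size $|\varphi|$ is the number of occurrences of atoms and connectives.

Let $\mathit{Loc}$ be an infinite set of locations, and let $X$ be a finite set of variables containing $\mathsf{nil}$. A *stack* is a map $s:X\to \mathit{Loc}$. Locations in its image are *named*, and all others are *anonymous*.

A *heap* is a finite partial function from $\mathit{Loc}$ to $\mathit{Loc}$ that is undefined at $s(\mathsf{nil})$. We view a heap $h$ as a set of $|h|$ *cells* $a\to b$. The *strong union* $g\uplus h$ is $g\cup h$. It is defined when the domains are disjoint and no anonymous location occurs, as a source or a target, in both heaps.

A *list* from $\ell_0$ to $\ell_m$ is a heap $\ell_0\to\ell_1\to\dots\to\ell_m$, where $m\ge0$ and $\ell_0,\dots,\ell_{m-1}$ are distinct. For a fixed stack $s$, truth is defined as follows, with classical Boolean connectives.

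- $h\models\mathsf{emp}$ iff $h=\emptyset$.
- $h\models x=y$ iff $h=\emptyset$ and $s(x)=s(y)$, and likewise for $\ne$.
- $h\models x\mapsto y$ iff $h=\{s(x)\to s(y)\}$.
- $h\models\mathsf{ls}(x,y)$ iff $h$ is a list from $s(x)$ to $s(y)$.
- $h\models\varphi_1*\varphi_2$ iff $h=h_1\uplus h_2$ for some $h_1\models\varphi_1$ and $h_2\models\varphi_2$.
- $h\models\varphi_1\mathbin{-\!\circledast}\varphi_2$ iff there is a *witness* $g\models\varphi_1$ such that $h\uplus g$ is defined and satisfies $\varphi_2$.

**Theorem** (Pagel and Zuleger [1, Theorem 1]). *Given $X$ and a formula $\varphi$ with variables in $X$, one can decide in space polynomial in $|X|+|\varphi|$ whether some stack with domain $X$ and some heap satisfy $\varphi$. The problem is PSPACE-complete.*

## 2. Previous work and what is new

With ordinary disjoint union in place of $\uplus$, the logic is PSPACE-complete without $\mathsf{ls}$ (Calcagno, Yang and O'Hearn [2]) and undecidable with it (Demri, Lozes and Mansutti [3]). Dacík, Rogalewicz, Vojnar and Zuleger [4] obtain small models by shortening the pieces of a heap. Their logic has no wand and only guarded negation, so their result does not give the Theorem.

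The only proof of the Theorem that I know of is that of Pagel and Zuleger. It maps each heap to a four-component *abstract memory state*. It then establishes:

1. that every abstract state is realised by a heap, and which states correspond to each atom;
2. that the abstraction preserves composition, and that abstract decompositions lift to heaps;
3. a refinement theorem, and a second refinement theorem that bounds garbage;
4. an equation on sets of abstract states for each connective;
5. the correctness of a finite version of these equations, using an operator that lifts garbage bounds;
6. that the resulting exponentially large sets can be enumerated in polynomial space.

**What is new is the proof.** Its main statement, Lemma 2, changes one kind of summand inside an *arbitrary context*. The context is never analysed, so no invariant of whole heaps is needed. The wand only enlarges the context, so its case is immediate. The same lemma both shrinks large summands and deletes repeated ones. With the three-line Lemma 1, it replaces items 1–3. Items 4–6 disappear, because the algorithm evaluates the original semantics on ordinary heaps.

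**What is borrowed.** Our primes are the *chunks* of [1], and our segments are its *positive chunks*. The insight into which features of a chunk matter, and that garbage need only be counted up to a threshold, is also due to [1], where a linear bound on models is implicit. The threshold argument for $*$, the plan of bounding the wand and then evaluating, and the style of the hardness reduction go back to [2]. Shortening segments to two cells also appears in [4]. No result of these papers is used. The only external fact we need is that truth of quantified Boolean formulas is PSPACE-hard [5].

## 3. Adding heaps

Fix a stack. A *renaming* is a permutation of $\mathit{Loc}$ that fixes every named location. Renamings preserve $\uplus$ and the truth of atoms, hence the truth of all formulas. **We identify heaps that differ by a renaming.**

Let $A(h)$ be the set of named locations in the domain of $h$. If $A(g)\cap A(h)=\emptyset$, define $g+h$ by renaming $g$ and $h$ so that they share no anonymous location, and taking their union. The result does not depend on the choices made, since renamings of two such summands combine into a renaming of their union.

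This addition is commutative and associative, with unit $\emptyset$. A sum is defined exactly when the sets $A(\cdot)$ of its summands are pairwise disjoint, and $A(g+h)=A(g)\cup A(h)$. Every strong union is a sum, and every sum is a strong union of renamed copies. So we may replace $\uplus$ by $+$ in the definition of truth. We write $ip$ for the sum of $i$ copies of $p$.

A heap is *prime* if it is nonempty and is not a sum of two nonempty heaps. By induction on size, every heap is a sum of primes.

**Lemma 1.** *Suppose $f+p_1+\dots+p_m=h_1+h_2$, where the $p_t$ are prime. Then we can write $f=f_1+f_2$ so that $h_1$ is $f_1$ plus some of the $p_t$, and $h_2$ is $f_2$ plus the others.*

*Proof.* Choose representatives with $f\uplus p_1\uplus\dots\uplus p_m=h_1\uplus h_2$ as sets of cells. Then $p_t=(p_t\cap h_1)\uplus(p_t\cap h_2)$, so $p_t$ lies inside $h_1$ or inside $h_2$. Put $f_r=f\cap h_r$. ∎

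## 4. The exchange lemma

A *segment* is a nonempty list whose two ends are named and whose inner locations are anonymous. The ends may coincide. A segment is prime, because consecutive cells share an anonymous location.

Call two primes $p,q$ *similar* if either

- **(a)** both are segments with at least two cells, with the same start and the same end; or
- **(b)** neither is a segment, and $A(p)=A(q)$.

In both cases $A(p)=A(q)$.

**Lemma 2 (exchange).** *Let $p,q$ be similar primes and $\varphi$ a formula. Let $i,j\ge0$ satisfy $i=j$ or $i,j\ge|\varphi|$. Then, for every heap $f$ for which both sums are defined,*

$$f+ip\models\varphi\iff f+jq\models\varphi .$$

*Proof.* We use induction on $\varphi$, for all $p,q,i,j,f$ at once. The Boolean cases are immediate, and so is the case $i=j=0$. We may therefore assume $i,j\ge1$, which gives $A(ip)=A(jq)$. By symmetry it suffices to prove one direction, so suppose $f+ip\models\varphi$.

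*Atoms.* The heap $f+ip$ is nonempty. Hence $\varphi$ is $x\mapsto y$ or $\mathsf{ls}(x,y)$, and the heap is a list from $s(x)$ to $s(y)$. Cutting this list at its named locations gives segments $\sigma_1,\dots,\sigma_m$ with

$$\sigma_1+\dots+\sigma_m=p+\bigl(f+(i-1)p\bigr).$$

By Lemma 1 and the primality of $p$, the heap $p$ is one of these segments, and $f+(i-1)p$ is the sum of the others. So we are in case (a). As $|p|\ge2$, the atom is $\mathsf{ls}(x,y)$. As $A(p)=A(q)\ne\emptyset$ and the sums are defined, $i=j=1$.

Thus $f+q$ arises from the list by replacing one segment with another that has the same ends and fresh inner locations. It is again a list from $s(x)$ to $s(y)$.

*Case $\varphi=\varphi_1\mathbin{-\!\circledast}\varphi_2$.* Let $g$ be a witness, so that $g\models\varphi_1$ and $(f+g)+ip\models\varphi_2$. Since $A(ip)=A(jq)$, the sum $(f+g)+jq$ is defined. It satisfies $\varphi_2$ by induction. So $g$ is also a witness for $f+jq$.

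*Case $\varphi=\varphi_1*\varphi_2$.* By Lemma 1 we can write $f=f_1+f_2$ and $i=i_1+i_2$ with $f_r+i_rp\models\varphi_r$ for $r=1,2$. We split $j=j_1+j_2$ as follows.

- If $i=j$, take $j_r=i_r$.
- Otherwise $i,j>|\varphi_1|+|\varphi_2|$, so without loss of generality $i_1\ge|\varphi_1|$. Take $j_2=\min(i_2,|\varphi_2|)$ and $j_1=j-j_2\ge|\varphi_1|$.

For each $r$, either $i_r=j_r$ or $i_r,j_r\ge|\varphi_r|$. By induction $f_r+j_rq\models\varphi_r$. These two heaps add up to $f+jq$. ∎

**Corollary 3.** *For every heap $h$ and every $k\ge1$ there is a heap $h'$ with $A(h')=A(h)$ and $|h'|\le 2|A(h)|+k$ such that*

$$f+h\models\psi\iff f+h'\models\psi$$

*whenever $|\psi|\le k$ and $f+h$ is defined.*

*Proof.* Write $h$ as a sum of primes. Replace them one at a time, using Lemma 2 with $i=j=1$. Here $u$ denotes an anonymous location.

- Keep each one-cell segment.
- Replace each longer segment from $a$ to $b$ by $a\to u\to b$.
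- Replace each other prime $p$ by $\{a\to u: a\in A(p)\}\cup\{u\to u\}$.

The last heap is prime because $u$ occurs in every cell, and it is not a segment because it contains $u\to u$. So it is similar to $p$.

Each summand $p$ with $A(p)\neq\emptyset$ now has at most $|A(p)|+1\le2|A(p)|$ cells. Together these summands have at most $2|A(h)|$ cells. All other summands are copies of the loop $\{u\to u\}$. If there are $i>k$ of them, keep only $k$, by Lemma 2 with $p=q=\{u\to u\}$ and $j=k$. ∎

## 5. Proof of the Theorem

### Upper bound

Put $k=|\varphi|$ and $B=2|X|+k$. For any stack, Corollary 3 has two consequences.

1. If some heap satisfies $\varphi$, then one with at most $B$ cells does. To see this, take $f=\emptyset$.
2. If a subformula $\psi_1\mathbin{-\!\circledast}\psi_2$ of $\varphi$ holds in a heap $h$, then it has a witness with at most $B$ cells. Indeed, shrink any witness $g$ to $g'$. The context $f=\emptyset$ gives $g'\models\psi_1$, and the context $f=h$ gives $h+g'\models\psi_2$.

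By (2), the following transcription of the definition of truth decides whether $h\models\psi$, for any heap $h$ and any subformula $\psi$ of $\varphi$.

- Check atoms directly. For $\mathsf{ls}(x,y)$, check that one can follow $|h|$ distinct cells from $s(x)$ and that they end at $s(y)$.
- Evaluate Boolean connectives recursively.
- For $\psi_1*\psi_2$, try each partition of the cells of $h$ into parts $h_1,h_2$ that share no anonymous location. Test $h_1\models\psi_1$ and $h_2\models\psi_2$ recursively.
- For $\psi_1\mathbin{-\!\circledast}\psi_2$, try each heap $g$ with $|g|\le B$ and $A(g)\cap A(h)=\emptyset$. Test $g\models\psi_1$ and $h+g\models\psi_2$ recursively.

By (1), we decide satisfiability by running this test on $\varphi$ for every stack and every heap with at most $B$ cells.

It remains to count space. Truth is unchanged when locations are permuted in the stack and the heap together. So we may assume that $\mathit{Loc}$ contains the positive integers and that $s$ takes values in $\{1,\dots,|X|\}$. After renaming, a heap with $m$ cells uses only locations in $\{1,\dots,|X|+2m\}$. All the searches above are therefore finite, and each can reuse its space from one candidate to the next.

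The recursion has depth at most $k$, and each call adds at most $B$ cells to the heap. So every heap encountered has at most $kB$ cells. Each level stores a constant number of heaps. The total work space is $O(k^2B\log(kB))$, which is polynomial in $|X|+|\varphi|$.

### Lower bound

We include the standard reduction [1, 2] for completeness. Let $F$ be a closed quantified Boolean formula built with $\neg,\wedge,\exists$, in which no variable is quantified twice. Let $X$ consist of its variables and $\mathsf{nil}$. Define a translation $G\mapsto G^\circ$ that commutes with $\neg$ and $\wedge$, and satisfies

$$x^\circ=(x\mapsto\mathsf{nil})*\mathsf{true},\qquad (\exists x\,G)^\circ=(\mathsf{emp}\vee x\mapsto\mathsf{nil})\mathbin{-\!\circledast}G^\circ .$$

Fix an injective stack. For a set $T$ of variables of $F$, put $h_T=\{s(x)\to s(\mathsf{nil}):x\in T\}$.

Let $G$ be a subformula of $F$, and let $T$ contain no variable quantified inside $G$. By induction on $G$, we have $h_T\models G^\circ$ iff $G$ holds when exactly the variables in $T$ are true. Indeed, $h_T\models x^\circ$ iff $x\in T$. At a quantifier $\exists x$, the only candidate witnesses are $\emptyset$ and $h_{\{x\}}$. Both can be added because $x\notin T$, and they give $h_T$ and $h_{T\cup\{x\}}$.

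Let $D$ be the conjunction of $\mathsf{emp}$ and all $y\ne z$ for distinct $y,z\in X$. It holds exactly when the stack is injective and the heap is empty. So $D\wedge F^\circ$, which is computable in polynomial time, is satisfiable iff $F$ is true. By [5], satisfiability is PSPACE-hard. ∎

## 6. Remarks

**Entailment and model checking.** Entailment over $X$ is in PSPACE, because $\varphi$ entails $\psi$ iff $\varphi\wedge\neg\psi$ is unsatisfiable. So is model checking. The recursive test is correct for any input heap $h$, and meets only heaps with at most $|h|+kB$ cells.

**Acyclic lists.** Some authors require in addition that $s(y)$ is not in the domain of a model of $\mathsf{ls}(x,y)$. The proof applies unchanged, since an exchange preserves $A(\cdot)$.

**Where strong separation is used.** It makes $+$ well defined on heaps up to renaming. An ordinary disjoint union also depends on which anonymous locations its two parts share, and with that union the logic is undecidable [3].
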